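\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}

\keywords{Porous medium model, hydrodynamic limit, slow reservoirs, gradient condition.}

\begin{document}

\title[The porous medium model with slow reservoirs]{A short proof of the hydrodynamic limit for the porous medium model with slow reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonorino, de Paula, Gon\c calves and Neumann proved that the porous medium model, perturbed by a weak exclusion dynamics and coupled to slow reservoirs, follows the porous medium equation with Dirichlet, Robin or Neumann boundary conditions. We give a short, self-contained proof under the same hypotheses. One inequality, obtained from the gradient condition, yields the two-blocks estimate in the bulk, the two-blocks estimate at the boundary and the energy estimate. No mobile cluster is needed. Uniqueness of weak solutions follows, in all three regimes, from a maximum principle for the integrated current.
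\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is a law of large numbers which identifies the density of an interacting particle system with the solution of a partial differential equation. When the system exchanges particles with reservoirs, the speed of the exchange selects the boundary conditions. For the symmetric simple exclusion process (SSEP) this was worked out in \cite{bmns}. We are concerned here with the corresponding result for a degenerate dynamics.

In the porous medium model (PMM), whose hydrodynamics on the torus was obtained in \cite{glt}, two neighboring sites exchange their contents at a rate equal to the number of particles on the two sites that flank them. An isolated particle cannot move, so one adds SSEP jumps at the small rate $n^{a-2}$, where $n$ is the size of the system and $1<a<2$. Bonorino, de Paula, Gon\c calves and Neumann \cite{bdgn} attached to this system two reservoirs acting at rates of order $n^{-\theta}$. They showed that the density follows the porous medium equation (PME) $\p_t\rho=\Delta\rho^2$, with boundary conditions of Dirichlet type for $\theta<1$, of Robin type for $\theta=1$ and of Neumann type for $\theta>1$. The purpose of this article is to give a simpler proof of their theorem.

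The main difficulty is to compare the densities in two boxes at a distance of order $n$, over which the SSEP jumps are too slow to be useful. In \cite{bdgn} a particle is carried from one box to the other by a \emph{mobile cluster}, which has to be assembled, moved, brought back and taken apart. This leads to a chain of replacement lemmas for the bulk and a second chain for the boundary. The energy estimate is then proved by a separate variational argument. Uniqueness for the Robin problem is obtained by a duality method of Filo, which requires classical solutions of linear parabolic problems with regularized coefficients. Mobile clusters have remained the standard tool for the PMM and its generalizations; see \cite{gns,nahum1} and the discussion in \cite[Section 1.1]{nahum2}.

Our argument does not transport particles between the boxes. The current through the bond $\{x,x+1\}$ is a gradient, $j_x=h_x-h_{x+1}$, and the mean of $h_x$ at density $\rho$ is close to $\rho^2$. Let $F$ be the difference of the \emph{squared} densities in two small boxes around sites $y<y'$. Using the SSEP jumps only inside these boxes, we find that, on average,
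\begin{equation}\label{eq:idea}
F^2\approx F\,(h_y-h_{y'})=\sum_{y\le x<y'}F j_x .
\end{equation}
All but two of the exchanges in this sum leave $F$ unchanged, and the current $j_x$ contains the jump rate as a factor. The right-hand side is therefore controlled by the entropy production, however degenerate the rates are. The resulting bound on $F^2$, Lemma \ref{lem:two}, holds up to the boundary. It is at once a two-blocks estimate and a discrete $H^1$ bound on $\rho^2$.

Two further observations shorten the proof. First, our estimates on expectations are uniform in the initial configuration, so the Markov property turns them into $L^2$ estimates on time integrals. Neither the entropy inequality nor the Feynman--Kac formula is needed. Second, the difference of the time-integrated currents of two weak solutions obeys a maximum principle, which gives uniqueness without a dual problem. We use no result of \cite{bdgn}. The external tools are Dynkin's martingale, Doob's inequality, a standard tightness criterion and elementary facts on Sobolev spaces of an interval.

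Several ingredients have precedents. The general scheme and the use of entropy production are due to Guo, Papanicolaou and Varadhan \cite{gpv}. Bounding the entropy production of an open gradient system through its current goes back to \cite{els}. Varadhan \cite{varadhan} and Funaki \cite{funaki} exploit the gradient structure to avoid the classical two-blocks estimate, by means of Young measures. Two-blocks estimates proved by integration by parts appear for chains of oscillators in \cite{fritz,mo}, and the gradient condition is combined with the Dirichlet form in one step of the replacement lemma of \cite[Section 7]{des}. These are the closest relatives of \eqref{eq:idea} that we know. The passage from first to second moments is Kac's moment formula. In the Dirichlet and Neumann cases our uniqueness proof is a form of Oleinik's argument, also used in \cite{bdgn}, and comparing primitives of solutions is a classical device for the one-dimensional PME; see \cite{vazquez}.

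The article is organized as follows. Section \ref{sec:results} contains the model and the theorem. We prove tightness in Section \ref{sec:tight}, and we identify the limit points in Section \ref{sec:limit}. The identification uses the replacement lemmas of Section \ref{sec:RL} and the energy estimate of Section \ref{sec:energy}. Section \ref{sec:unique}, which is purely analytic, proves uniqueness.

\section{Statement of results}\label{sec:results}

\subsection{The model}
Fix $T>0$, $\theta\ge0$, $m>0$, $a\in(1,2)$ and $\alpha,\beta\in(0,1)$. For $n\ge3$ let $\Sigma_n=\{1,\dots,n-1\}$ and $\Omega_n=\{0,1\}^{\Sigma_n}$. A configuration $\eta\in\Omega_n$ is extended by $\eta(0)=\alpha$ and $\eta(n)=\beta$. We write $\eta^{x,x+1}$ for $\eta$ with the values at $x$ and $x+1$ exchanged, $\eta^x$ for $\eta$ with the value at $x$ flipped, and $\sigma_xf(\eta)=f(\eta^{x,x+1})$. The generator is
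\[
L_nf=\sum_{x=1}^{n-2}r_x\,(\sigma_xf-f)+L_Bf,\qquad r_x(\eta)=\eta(x-1)+\eta(x+2)+n^{a-2},
\]
where, with $I_x^b(\eta)=b(1-\eta(x))+(1-b)\eta(x)$,
\[
L_Bf(\eta)=\frac{m}{n^\theta}\Big\{I_1^\alpha(\eta)\big(f(\eta^1)-f(\eta)\big)+I_{n-1}^\beta(\eta)\big(f(\eta^{n-1})-f(\eta)\big)\Big\}.
\]
This is the generator of \cite{bdgn}, with the PMM and SSEP parts written together. Note that $\sigma_xr_x=r_x$ and $n^{a-2}\le r_x\le3$. We denote by $\{\eta_t\}_{t\ge0}$ the accelerated process, with generator $n^2L_n$, and by $\bb P_\mu$ and $\bb E_\mu$ its law and expectation when $\eta_0$ has law $\mu$.

Expanding both sides, one checks the \emph{gradient condition}
\begin{equation}\label{eq:gradient}
j_x:=r_x\,\big(\eta(x)-\eta(x+1)\big)=h_x-h_{x+1},\qquad 1\le x\le n-2,
\end{equation}
where
\[
h_x=\eta(x-1)\eta(x)+\eta(x)\eta(x+1)-\eta(x-1)\eta(x+1)+n^{a-2}\eta(x),\qquad x\in\Sigma_n .
\]
Throughout, $C$ is a constant which depends only on the parameters fixed above and may change from line to line. A constant $C_G$ may also depend on a test function $G$.

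\subsection{Hydrodynamic equations}
Let $\la\cdot,\cdot\ra$ and $\|\cdot\|_2$ be the inner product and the norm of $L^2([0,1])$, and let $\mc H^1$ be the Sobolev space $H^1(0,1)$. Given a measurable $g:[0,1]\to[0,1]$, we consider the equation $\p_t\rho=\Delta\rho^2$, $\rho_0=g$, either with the Dirichlet conditions
\begin{equation}\label{eq:Dir}
\rho_t(0)=\alpha,\qquad\rho_t(1)=\beta,
\end{equation}
or, for some $\kappa\ge0$, with the Robin conditions
\begin{equation}\label{eq:Rob}
\p_u\rho_t^2(0)=\kappa(\rho_t(0)-\alpha),\qquad\p_u\rho_t^2(1)=\kappa(\beta-\rho_t(1)).
\end{equation}
The Neumann problem is the case $\kappa=0$. For a profile $f$ and $G\in C^2([0,1])$ put
\begin{align*}
A(f,G)&=\la f^2,G''\ra+f(0)^2G'(0)-f(1)^2G'(1),\\
R(f,G)&=G(0)(\alpha-f(0))+G(1)(\beta-f(1)).
\end{align*}
If $\rho\ge0$ and $\rho^2\in L^2(0,T;\mc H^1)$, then $\rho_t$ has a continuous representative for almost every $t$. Boundary values refer to this representative.

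\begin{definition}\label{def:weak}
Let $\rho:[0,T]\times[0,1]\to[0,1]$ be measurable, with $\rho^2\in L^2(0,T;\mc H^1)$. We call $\rho$ a \emph{weak solution of the Robin problem} if
\begin{equation}\label{eq:weak}
\la\rho_t,G_t\ra-\la g,G_0\ra=\int_0^t\big\{\la\rho_s,\p_sG_s\ra+(A+\kappa R)(\rho_s,G_s)\big\}\,ds
\end{equation}
for all $t\in[0,T]$ and $G\in C^{1,2}([0,T]\times[0,1])$. We call $\rho$ a \emph{weak solution of the Dirichlet problem} if \eqref{eq:Dir} holds for almost every $t$, and \eqref{eq:weak} holds for all $t$ and all such $G$ that vanish at $u=0$ and $u=1$. For these $G$ the term $R$ is zero.
\end{definition}

\begin{remark}
These are the notions of \cite{bdgn}, where \eqref{eq:Dir} is stated for every $t\in(0,T]$. One obtains that form by assigning the values \eqref{eq:Dir} at the two endpoints on the remaining null set of times, which affects no other condition. The almost everywhere form is also the one adopted in \cite{dgn}.
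\end{remark}

\begin{lemma}\label{lem:unique}
If $\rho$ and $\tilde\rho$ are weak solutions of the same Dirichlet or Robin problem, then $\rho_t=\tilde\rho_t$ almost everywhere, for every $t\in[0,T]$.
\end{lemma}

This lemma is proved in Section \ref{sec:unique}.

\subsection{Hydrodynamic limit}
The empirical measure is given by $\la\pi^n_t,G\ra=\frac1n\sum_{x\in\Sigma_n}G(\frac xn)\eta_t(x)$. Probability measures $\mu_n$ on $\Omega_n$ are \emph{associated with $g$} if, under $\mu_n$, $\la\pi^n_0,G\ra\to\la g,G\ra$ in probability for every $G\in C([0,1])$.

\begin{theorem}[\cite{bdgn}]\label{thm:main}
Let $g:[0,1]\to[0,1]$ be measurable and let $\{\mu_n\}$ be associated with $g$. Consider
\begin{itemize}
\item the Dirichlet problem, if $\theta<1$;
\item the Robin problem with $\kappa=m$, if $\theta=1$;
\item the Robin problem with $\kappa=0$, if $\theta>1$.
\end{itemize}
This problem has a unique weak solution $\rho$, and for all $G\in C([0,1])$ and $\delta>0$,
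\[
\lim_{n\to\infty}\bb P_{\mu_n}\Big(\sup_{0\le t\le T}\big|\la\pi^n_t,G\ra-\la\rho_t,G\ra\big|>\delta\Big)=0 .
\]
\end{theorem}

In Sections \ref{sec:tight} and \ref{sec:limit} we set $\kappa=m$ if $\theta=1$ and $\kappa=0$ otherwise. The class of test functions is $\mc C_\theta=C^2([0,1])$ if $\theta\ge1$, and $\mc C_\theta=\{G\in C^2([0,1]):G(0)=G(1)=0\}$ if $\theta<1$.

\section{Tightness}\label{sec:tight}

We work with the density in boxes of logarithmic size. For $u\in[0,1]$ let
\[
\ell=\lfloor\log n\rfloor,\qquad x_u=1+\lfloor(n-2)u\rfloor,\qquad\Lambda_u=\{y\in\Sigma_n:|y-x_u|\le\ell\}.
\]
Thus $x_0=1$, $x_1=n-1$ and $\ell+1\le|\Lambda_u|\le2\ell+1$. Define the following functions of $\eta$:
\[
\rho^n(u)=\frac1{|\Lambda_u|}\sum_{y\in\Lambda_u}\eta(y),\qquad X(G)=\frac1n\sum_{x\in\Sigma_n}G\Big(\frac{x-1}{n-2}\Big)\eta(x).
\]
A subscript $t$ means evaluation at $\eta_t$. For continuous $G$ we have, uniformly in the configuration,
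\begin{equation}\label{eq:same}
\la\pi^n_t,G\ra=X_t(G)+o(1)=\la\rho^n_t,G\ra+o(1).
\end{equation}
Indeed, in each of the three expressions the coefficient of $\eta_t(y)$ is $(G(\frac yn)+o(1))/n$, except at $O(\ell)$ sites, where it is $O(1/n)$.

The grid in $X(G)$ places the sites $1$ and $n-1$ exactly at the endpoints of $[0,1]$. For $G\in C^2([0,1])$, the exchanges contribute $n\sum_{x=1}^{n-2}\{G(\frac{x}{n-2})-G(\frac{x-1}{n-2})\}j_x$ to $n^2L_nX(G)$. By \eqref{eq:gradient}, a summation by parts and Taylor's formula,
\begin{equation}\label{eq:drift}
\begin{split}
n^2L_nX(G)={}&\int_0^1G''(u)\,h_{x_u}\,du+G'(0)h_1-G'(1)h_{n-1}\\
&+mn^{1-\theta}\big\{G(0)(\alpha-\eta(1))+G(1)(\beta-\eta(n-1))\big\}+o(1),
\end{split}
\end{equation}
uniformly in $\eta$. Consider Dynkin's martingale
\begin{equation}\label{eq:dynkin}
M_t(G)=X_t(G)-X_0(G)-\int_0^t\big(n^2L_nX(G)\big)(\eta_s)\,ds .
\end{equation}
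Exchanges occur at total rate at most $3n^3$ and change $X(G)$ by at most $C_G/n^2$. Each of the two flips occurs at rate at most $mn^{2-\theta}$, and they change $X(G)$ by $|G(0)|/n$ and $|G(1)|/n$. This bounds the expected quadratic variation, and Doob's inequality gives
\begin{equation}\label{eq:mart}
\bb E_{\mu_n}\Big[\sup_{t\le T}M_t(G)^2\Big]\le\frac{C_G}{n}+\frac{C}{n^\theta}\big(G(0)^2+G(1)^2\big).
\end{equation}
For $G\in\mc C_\theta$, the drift \eqref{eq:drift} is bounded by $C_G$ and \eqref{eq:mart} tends to zero.

Let $\mc K=\{f\in L^2([0,1]):0\le f\le1\}$, with the weak topology. This is a compact space, metrized by $d(f,\tilde f)=\sum_{k\ge1}2^{-k}|\la f-\tilde f,e_k\ra|$, where $e_k(u)=\sin(k\pi u)$. Let $\bb Q_n$ be the law of $\{\rho^n_t\}_{t\le T}$ under $\bb P_{\mu_n}$, on the Skorokhod space $\mc D([0,T],\mc K)$.

\begin{proposition}\label{prop:tight}
The sequence $\{\bb Q_n\}$ is tight, and its limit points are concentrated on continuous paths.
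\end{proposition}

\begin{proof}
For processes in a compact metric space, both conclusions follow from
\[
\lim_{\gamma\to0}\limsup_{n\to\infty}\bb E_{\mu_n}\Big[\sup_{|t-s|\le\gamma}d(\rho^n_t,\rho^n_s)\Big]=0;
\]
see \cite[Chapter 3, Theorems 7.2 and 10.2]{ek}. It suffices to check this for each term of the series defining $d$. Since $e_k\in\mc C_\theta$, \eqref{eq:same}--\eqref{eq:mart} bound the expectation of $\sup_{|t-s|\le\gamma}|\la\rho^n_t-\rho^n_s,e_k\ra|$ by $C_{e_k}\gamma+o(1)$.
\end{proof}

\section{Characterization of limit points}\label{sec:limit}

For $f\in\mc K$ and $0<\ve\le1$, let $S_\ve f(u)$ be the mean of $f$ over $[u-\ve,u+\ve]\cap[0,1]$. For every $u\in[0,1]$, this is a continuous function of $f\in\mc K$. We represent a limit path by the measurable function $(t,u)\mapsto\limsup_kS_{1/k}\rho_t(u)$, which is the continuous representative of $\rho_t$ whenever there is one.

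\begin{proposition}\label{prop:limit}
Every limit point $\bb Q$ of $\{\bb Q_n\}$ is concentrated on weak solutions of the problem specified in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Fix $t\in[0,T]$ and $G\in\mc C_\theta$, and define on $\mc D([0,T],\mc K)$
\[
\Phi_\ve(\rho)=\la\rho_t-g,G\ra-\int_0^t(A+\kappa R)(S_\ve\rho_s,G)\,ds .
\]
Insert \eqref{eq:drift} in \eqref{eq:dynkin}. By Theorem \ref{thm:RL} below, we may replace $h_{x_u}$ by $(S_\ve\rho^n(u))^2$ and $\eta(x_u)$ by $S_\ve\rho^n(u)$ in the time integral, uniformly in $u\in[0,1]$, endpoints included. Together with \eqref{eq:same}, \eqref{eq:mart} and the assumption on $\mu_n$, this gives
\[
\limsup_{n\to\infty}\bb E_{\mu_n}|\Phi_\ve(\rho^n)|\le C_G\,\ve^{1/4}.
\]
The functional $\Phi_\ve$ is bounded. It is continuous at every continuous path, since Skorokhod convergence to such a path is uniform. Hence $\bb E^{\bb Q}|\Phi_\ve|\le C_G\,\ve^{1/4}$.

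By Proposition \ref{prop:energy} below, $\bb Q$-almost surely $\rho^2\in L^2(0,T;\mc H^1)$. For almost every $s$ the profile $\rho_s$ is then continuous, and $S_\ve\rho_s\to\rho_s$ uniformly on $[0,1]$ as $\ve\to0$. By dominated convergence, $\bb Q$-almost surely,
\begin{equation}\label{eq:static}
\la\rho_t-g,G\ra=\int_0^t(A+\kappa R)(\rho_s,G)\,ds .
\end{equation}
Both sides are continuous in $(t,G)$ for the $C^2$ norm. By separability, \eqref{eq:static} holds almost surely for all $t\in[0,T]$ and $G\in\mc C_\theta$ simultaneously.

Now let $G$ be a time-dependent test function as in Definition \ref{def:weak}. For $s<s'$, \eqref{eq:static} gives
\[
\la\rho_{s'},G_{s'}\ra-\la\rho_s,G_s\ra=\int_s^{s'}\big\{\la\rho_s,\p_\tau G_\tau\ra+(A+\kappa R)(\rho_\tau,G_{s'})\big\}\,d\tau .
\]
Sum over a partition of $[0,t]$ and let the mesh tend to zero. Since $s\mapsto\rho_s$ is weakly continuous and $s\mapsto G_s$ is continuous in $C^2$, we obtain \eqref{eq:weak}.

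It remains to prove \eqref{eq:Dir} when $\theta<1$. Take $G(u)=1-u$ in \eqref{eq:drift}--\eqref{eq:mart}. Every term of \eqref{eq:dynkin} other than the reservoir term is bounded in $L^1$, uniformly in $n$. Dividing by $mn^{1-\theta}$,
\[
\bb E_{\mu_n}\Big|\int_0^t(\alpha-\eta_s(1))\,ds\Big|\le Cn^{\theta-1}\longrightarrow0 .
\]
Replace $\eta_s(1)$ by $S_\ve\rho^n_s(0)$ and pass to the limit as above. We find that, almost surely, $\int_0^t(\alpha-\rho_s(0))\,ds=0$ for all $t$. So $\rho_s(0)=\alpha$ for almost every $s$. The choice $G(u)=u$ gives $\rho_s(1)=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:tight} and \ref{prop:limit} there is a weak solution $\rho$, and it is a continuous path in $\mc K$. By Lemma \ref{lem:unique} it is unique, so $\bb Q_n$ converges to the Dirac mass at $\rho$. Therefore $\sup_{t\le T}d(\rho^n_t,\rho_t)\to0$ in probability. The map $f\mapsto\la f,G\ra$ is uniformly continuous on $\mc K$, and \eqref{eq:same} concludes the proof.
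\end{proof}

\section{Replacement lemmas}\label{sec:RL}

The following statement covers the bulk and the boundary, for all $\theta\ge0$. We write $V_u$ for either of the two functions
\[
h_{x_u}-\rho^n(u)^2\qquad\text{and}\qquad\eta(x_u)-\rho^n(u).
\]

\begin{theorem}\label{thm:RL}
For all $t\in[0,T]$ and $0<\ve\le1$,
\begin{gather}
\lim_{n\to\infty}\sup_{u\in[0,1]}\bb E_{\mu_n}\Big|\int_0^tV_u(\eta_s)\,ds\Big|=0,\label{eq:RL1}\\
\limsup_{n\to\infty}\sup_{u\in[0,1]}\bb E_{\mu_n}\int_0^T\big|\rho^n_s(u)-S_\ve\rho^n_s(u)\big|\,ds\le C\ve^{1/4}.\label{eq:RL2}
\end{gather}
\end{theorem}

In the lemmas of this section the initial law $\mu$ is arbitrary, and the constants do not depend on it. We denote by $p_s(\eta)=\bb P_\mu(\eta_s=\eta)$ the law at time $s$, and for $t\le T$ and $V:\Omega_n\to\bb R$ we set
\[
\mc E_t[V]=\bb E_\mu\int_0^tV(\eta_s)\,ds=\int_0^t\sum_\eta p_sV\,ds .
\]

\subsection{Dirichlet forms}
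The time-integrated Dirichlet form of the bond $\{x,x+1\}$ is
\[
D_x=\int_0^T\sum_\eta r_x\big(\sqrt{p_s}-\sigma_x\sqrt{p_s}\big)^2\,ds .
\]

\begin{lemma}\label{lem:entropy}
We have $\sum_{x=1}^{n-2}D_x\le C/n$.
\end{lemma}

\begin{proof}
Let $U(\eta)=\sum_{x\in\Sigma_n}\lambda_x\eta(x)$, where $\lambda_x$ is affine in $x$, with $\lambda_1=\log\frac\alpha{1-\alpha}$ and $\lambda_{n-1}=\log\frac\beta{1-\beta}$. The entropy $H(s)=\sum_\eta p_s(\log p_s-U)$ is continuous and satisfies $|H(s)|\le Cn$. For $s>0$ we have $p_s>0$ by irreducibility, and the forward equation gives
\[
H'(s)=n^2\sum_\eta p_s\,L_n(\log p_s-U).
\]
We drop the index $s$ and bound this sum in three parts.

The measure $e^U$ is reversible for $L_B$. With $f=pe^{-U}$, the inequality $\log y\le y-1$ gives
\[
\sum_\eta p\,L_B\log f\le\sum_\eta e^UL_Bf=0 .
\]
Next, $\log y\le2(\sqrt y-1)$ and $\sigma_xr_x=r_x$ give
\[
\sum_\eta p\,r_x(\sigma_x\log p-\log p)\le2\sum_\eta r_x\sqrt p\,(\sigma_x\sqrt p-\sqrt p)=-\sum_\eta r_x(\sqrt p-\sigma_x\sqrt p)^2 .
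\]
Finally, by \eqref{eq:gradient},
\[
\sum_{x=1}^{n-2}r_x(\sigma_xU-U)=\sum_{x=1}^{n-2}(\lambda_{x+1}-\lambda_x)j_x=\frac{\lambda_{n-1}-\lambda_1}{n-2}\,(h_1-h_{n-1}),
\]
which is at most $C/n$ in absolute value. Integrating in time, $n^2\sum_xD_x\le H(0)-H(T)+Cn\le Cn$.
\end{proof}

\begin{lemma}\label{lem:odd}
If $\sigma_xV=-V$, then
\begin{equation}\label{eq:odd}
\big|\mc E_t[V]\big|^2\le D_x\,\mc E_t[V^2/r_x].
\end{equation}
Consequently, for every $V:\Omega_n\to\bb R$,
\begin{equation}\label{eq:swap}
\big|\mc E_t[V-\sigma_xV]\big|\le C\|V\|_\infty\,n^{(1-a)/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma_xV=-V$, then $V\sqrt{p_s}\,\sigma_x\sqrt{p_s}$ changes sign under $\sigma_x$, so its sum over $\eta$ vanishes. Thus
\[
\sum_\eta p_sV=\sum_\eta V\sqrt{p_s}\,\big(\sqrt{p_s}-\sigma_x\sqrt{p_s}\big),
\]
and \eqref{eq:odd} is the Cauchy--Schwarz inequality in $(s,\eta)$. For \eqref{eq:swap}, apply \eqref{eq:odd} to $V-\sigma_xV$ and use $D_x\le C/n$ and $r_x\ge n^{a-2}$.
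\end{proof}

\subsection{Replacement in one box}
Since $a>1$, \eqref{eq:swap} says that $\mc E_t$ is almost invariant under permutations of the sites of a small box.

\begin{lemma}\label{lem:one}
Let $u\in[0,1]$, and let $F:\Omega_n\to[-1,1]$ be invariant under permutations of the sites of $\Lambda_u$. Then $|\mc E_t[FV_u]|\le C/\ell$ for all $t\le T$.
\end{lemma}

\begin{proof}
Let a bar denote the average over all permutations of $\Lambda_u$. Each permutation is a product of at most $(2\ell+1)^2$ nearest-neighbor transpositions, and $\overline{FV_u}=F\,\overline{V_u}$. Repeated use of \eqref{eq:swap} gives
\[
\big|\mc E_t[FV_u]-\mc E_t[F\,\overline{V_u}]\big|\le C\ell^2n^{(1-a)/2}\le C/\ell .
\]
Put $b=|\Lambda_u|$ and $q=\rho^n(u)$. For distinct $y,y'\in\Lambda_u$,
\[
\overline{\eta(y)}=q,\qquad\overline{\eta(y)\eta(y')}=\frac{q(bq-1)}{b-1}=q^2-\frac{q(1-q)}{b-1}.
\]
It follows that $|\overline{h_{x_u}}-q^2|\le1/\ell+n^{a-2}$. This includes the cases $x_u=1$ and $x_u=n-1$, because the terms $\alpha(\eta(1)-\eta(2))$ in $h_1$ and $\beta(\eta(n-1)-\eta(n-2))$ in $h_{n-1}$ average to zero. Hence $|\overline{V_u}|\le C/\ell$ for both choices of $V_u$.
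\end{proof}

\begin{proof}[Proof of \eqref{eq:RL1}]
By the Markov property,
\[
\bb E_{\mu_n}\Big[\Big(\int_0^tV_u(\eta_s)\,ds\Big)^2\Big]=2\int_0^t\bb E_{\mu_n}\Big[V_u(\eta_s)\;\bb E_{\eta_s}\!\int_0^{t-s}V_u(\eta_\tau)\,d\tau\Big]ds .
\]
Lemma \ref{lem:one}, with $F=1$ and $\mu$ a Dirac mass, bounds the inner expectation by $C/\ell$ in absolute value. As $V_u$ is bounded, the whole expression is at most $C/\ell$.
\end{proof}

\subsection{Comparison of two boxes}
We now make \eqref{eq:idea} precise.

\begin{lemma}\label{lem:two}
If $0\le u<v\le1$ and $\Lambda_u\cap\Lambda_v=\emptyset$, then
\[
\mc E_T\Big[\big(\rho^n(u)^2-\rho^n(v)^2\big)^2\Big]\le3\,(x_v-x_u)\sum_{x_u\le x<x_v}D_x+\frac C\ell .
\]
\end{lemma}

\begin{proof}
The function $F=\rho^n(u)^2-\rho^n(v)^2$ is invariant under permutations of $\Lambda_u$ and under permutations of $\Lambda_v$. By Lemma \ref{lem:one}, applied at $u$ and at $v$, and by \eqref{eq:gradient},
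\[
\mc E_T[F^2]\le\mc E_T\big[F(h_{x_u}-h_{x_v})\big]+\frac C\ell=\sum_{x_u\le x<x_v}\mc E_T[Fj_x]+\frac C\ell .
\]
In this sum $\sigma_xj_x=-j_x$ for all $x$, and $\sigma_xF=F$ unless $x=\max\Lambda_u$ or $x+1=\min\Lambda_v$. When $\sigma_xF=F$, we apply \eqref{eq:odd} to $Fj_x$. Since $j_x^2/r_x\le r_x\le3$,
\[
\mc E_T[Fj_x]\le\big(3D_x\,\mc E_T[F^2]\big)^{1/2}\le\frac{\mc E_T[F^2]}{2(x_v-x_u)}+\frac32\,(x_v-x_u)D_x .
\]
For the remaining bonds, at most two, we write
\[
2Fj_x=\big(Fj_x-\sigma_x(Fj_x)\big)+(F-\sigma_xF)\,j_x .
\]
By \eqref{eq:swap} and the bound $|F-\sigma_xF|\le4/\ell$, these bonds contribute at most $C/\ell$. Summing over $x$ and moving $\frac12\mc E_T[F^2]$ to the left-hand side proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:RL2}]
For $q,q'\ge0$ we have $|q-q'|^2\le|q^2-q'^2|$. If $|u-v|\le\ve$, then $|x_u-x_v|\le\ve n+1$. If moreover $\Lambda_u\cap\Lambda_v=\emptyset$, Lemmas \ref{lem:two} and \ref{lem:entropy} give
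\[
\mc E_T\big[|\rho^n(u)-\rho^n(v)|^4\big]\le C(\ve+1/\ell).
\]
For fixed $u$, the set of $v$ for which the boxes meet has measure at most $C\ell/n$. Averaging over $v\in[u-\ve,u+\ve]\cap[0,1]$ and using Jensen's inequality,
\[
\mc E_T\big[|\rho^n(u)-S_\ve\rho^n(u)|^4\big]\le C\Big(\ve+\frac1\ell+\frac{\ell}{\ve n}\Big).
\]
Now \eqref{eq:RL2} follows from H\"older's inequality.
\end{proof}

\section{Energy estimates}\label{sec:energy}

The Sobolev regularity of $\rho^2$ comes from integrating Lemma \ref{lem:two} over the position of the boxes.

\begin{proposition}\label{prop:energy}
If $\bb Q$ is a limit point of $\{\bb Q_n\}$, then $\bb Q$-almost surely $\rho^2\in L^2(0,T;\mc H^1)$.
\end{proposition}

\begin{proof}
For $0<\delta<1$ let
\[
N_\delta(\rho)=\int_0^T\!\!\int_0^{1-\delta}\big(\rho_t(u+\delta)^2-\rho_t(u)^2\big)^2\,du\,dt .
\]
For large $n$ the boxes $\Lambda_u$ and $\Lambda_{u+\delta}$ are disjoint for all $u\in[0,1-\delta]$. For each $x$, the set of $u$ with $x_u\le x<x_{u+\delta}$ has measure at most $\delta$. Lemmas \ref{lem:two} and \ref{lem:entropy} therefore give
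\[
\bb E_{\mu_n}N_\delta(\rho^n)\le3(\delta n+1)\,\delta\sum_xD_x+\frac C\ell\le C\delta^2+o(1).
\]
On functions with values in $[0,1]$, $N_\delta$ is Lipschitz for the norm of $L^1([0,T]\times[0,1])$, with constant $8$. By \eqref{eq:RL2}, replacing $\rho^n$ by $S_\ve\rho^n$ thus costs at most $C\ve^{1/4}+o(1)$. The functional $\rho\mapsto N_\delta(S_\ve\rho)$ is bounded and continuous at continuous paths, so
\[
\bb E^{\bb Q}N_\delta(S_\ve\rho)\le C\delta^2+C\ve^{1/4}.
\]
As $\ve\to0$ we have $S_\ve\rho\to\rho$ in $L^1$, whence $\bb E^{\bb Q}N_\delta(\rho)\le C\delta^2$.

By Fatou's lemma, $\liminf_kk^2N_{1/k}(\rho)<\infty$ almost surely. Along a subsequence, the spatial difference quotients of $\rho^2$, extended by zero, are then bounded in $L^2([0,T]\times[0,1])$. Any weak limit of them is the distributional derivative $\p_u\rho^2$, which is therefore square integrable.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:unique}

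We prove Lemma \ref{lem:unique}. Put
\[
w=\rho-\tilde\rho,\qquad z=\rho^2-\tilde\rho^2,\qquad W_t=\int_0^t\p_uz_s\,ds\in L^2([0,1]),
\]
and note that $wz\ge0$. Up to sign, $W$ is the difference of the time-integrated currents. Subtract the equations \eqref{eq:weak} for an admissible time-independent $G$, and integrate by parts in $A$:
\begin{equation}\label{eq:diff}
\la w_t,G\ra+\la W_t,G'\ra=-\kappa\int_0^t\big\{G(0)w_s(0)+G(1)w_s(1)\big\}\,ds .
\end{equation}
In the Dirichlet case the right-hand side is zero. Taking $G$ with compact support in $(0,1)$, we see that for every $t$ the function $W_t$ has a Lipschitz representative, with $\p_uW_t=w_t$. It suffices to prove $W\le0$: exchanging $\rho$ and $\tilde\rho$ then gives $W=0$, and hence $w_t=0$ for every $t$.

The path $t\mapsto W_t$ is absolutely continuous in $L^2([0,1])$ and starts at $0$. For a constant $k\ge0$, the chain rule and an integration by parts give
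\begin{equation}\label{eq:max}
\frac12\big\|(W_t-k)^+\big\|_2^2=\int_0^t\big\la(W_s-k)^+,\p_uz_s\big\ra\,ds\le\int_0^t\Big[(W_s-k)^+z_s\Big]_{u=0}^{u=1}\,ds .
\end{equation}
The term that we discarded is $-\int_0^t\la\mathbf 1_{\{W_s>k\}}w_s,z_s\ra\,ds\le0$.

\subsection{The Dirichlet case}
Here $z_s(0)=z_s(1)=0$ for almost every $s$, so \eqref{eq:max} with $k=0$ gives $W\le0$.

\subsection{The Robin and Neumann cases}
The left-hand side of \eqref{eq:diff} equals $W_t(1)G(1)-W_t(0)G(0)$, and the values $G(0)$ and $G(1)$ are arbitrary. Therefore
\begin{equation}\label{eq:ends}
W_t(0)=\kappa\int_0^tw_s(0)\,ds,\qquad W_t(1)=-\kappa\int_0^tw_s(1)\,ds .
\end{equation}
In particular, the running maximum
\[
K(t)=\max_{0\le s\le t}\max\{W_s(0),W_s(1)\}
\]
is Lipschitz and nondecreasing, with $K(0)=0$. For fixed $t$, the choice $k=K(t)$ makes the right-hand side of \eqref{eq:max} vanish. Hence
\begin{equation}\label{eq:below}
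W_t(u)\le K(t)\qquad\text{for all }t\in[0,T]\text{ and }u\in[0,1].
\end{equation}

For almost every $t\in(0,T)$, the function $K$ is differentiable at $t$, the identities \eqref{eq:ends} can be differentiated at $t$, and $w_t$ is continuous, so that $W_t\in C^1([0,1])$. Fix such a $t$. We claim that $K'(t)\le0$.
\begin{itemize}
\item If $K(t)>\max\{W_t(0),W_t(1)\}$, then $K$ is constant just to the right of $t$, and $K'(t)=0$.
\item If $K(t)=W_t(0)$, the nonnegative function $s\mapsto K(s)-W_s(0)$ vanishes at $t$. So $K'(t)=\kappa w_t(0)=\kappa\,\p_uW_t(0)$. This is at most $0$, because by \eqref{eq:below} $W_t$ attains its maximum at $u=0$.
\item If $K(t)=W_t(1)$, the same reasoning gives $K'(t)=-\kappa\,\p_uW_t(1)\le0$.
\end{itemize}
Thus $K\equiv0$, and \eqref{eq:below} gives $W\le0$. This proves Lemma \ref{lem:unique}. \qed

\end{document}
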